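\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\hy}{\widehat y}
\newcommand{\hz}{\widehat z}
\newcommand{\hze}{\widehat\zeta}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}
\newcommand{\hE}{\widehat E}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hX}{\widehat X^\dagger}
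\newcommand{\tK}{\widetilde K}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\res}{res}

\title[Spin hypermaps via a Christoffel--Darboux formula]{Topological recursion for spin hypermaps via a Christoffel--Darboux formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that the spin enumeration of hypermaps obeys a degenerate topological recursion on an elliptic curve. We give a short algebraic proof of their theorem. It rests on a Christoffel--Darboux formula that expresses the BKP kernel through the wave function and one second-order differential operator. This formula yields the meromorphy of the differentials, the location of their poles, and their symplectic self-duality. Neither Gaussian integrals nor the theory of the $x-y$ swap are needed.
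\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a bipartite graph, with white and black vertices, that cuts a closed oriented surface into discs. Such a hypermap is called odd if every vertex has odd valency and every face has $2k$ sides with $k$ odd; this $k$ is the degree of the face. An odd hypermap carries a sign, the parity of a theta characteristic~\cite{EOP,Gun}. Let $C_g(\mu)$ count the connected odd hypermaps of genus $g$ with labelled faces of degrees $\mu_1,\dots,\mu_n$. Each is taken with its sign and with a factor $\alpha$ per white vertex and $\beta$ per black vertex, and is divided by the order of its automorphism group. Gunningham's formula~\cite{Gun}, in the normalization of~\cite{ABDKS26}, reads
\begin{equation}\label{eq:Z}
\begin{aligned}
Z&=\exp\Bigl(\sum_{g\ge0,\ \mu\ \mathrm{odd}}2^{g-1+\ell(\mu)}\hbar^{2g-2+\ell(\mu)}C_g(\mu)\frac{\mathsf p_\mu}{|\Aut\mu|}\Bigr)\\
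&=\sum_{\lambda\ \mathrm{strict}}(2\hbar)^{|\lambda|}\,\frac{Q_\lambda(1^{a})\,Q_\lambda(1^{a'})}{Q_\lambda(\delta)}\,\frac{Q_\lambda(\mathsf p)}{2^{\ell(\lambda)}},
\qquad a=\frac{\alpha}{2\hbar},\quad a'=\frac{\beta}{2\hbar}.
\end{aligned}
\end{equation}
Here $Q_\lambda$ is a Schur $Q$-function of the odd power sums $\mathsf p_k$, and $1^a$ and $\delta$ denote the substitutions $\mathsf p_k=a$ and $\mathsf p_k=\delta_{k,1}$. From the first line we use only the form of the $\hbar$-expansion. With $\nabla_i=\sum_{k\ \mathrm{odd}}d(X_i^k)\,\partial/\partial\mathsf p_k$, the $n$-point differentials are
\begin{equation}\label{eq:omega}
\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_n=\nabla_1\cdots\nabla_n\log Z\big|_{\mathsf p=0}+\delta_{n,2}\,d_1d_2\log\frac{X_1-X_2}{X_1+X_2}.
\end{equation}

The main theorem of~\cite{ABDKS26} describes these differentials for complex parameters with $\alpha\beta(\alpha^2-\beta^2)\ne0$, which we assume throughout. They extend meromorphically to the powers of the elliptic curve
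\begin{equation}\label{eq:curve}
\Sigma\colon\ w^2=z(\alpha+\beta z)(\beta+\alpha z),\qquad X=e^x=\frac{z(1-z^2)}{w},\qquad y=\frac zX,
\end{equation}
on which $X$ is a local coordinate at the point $o=(0,0)$. The unstable differentials are
\begin{equation}\label{eq:unstable}
\omega^{(0)}_1=y\,dx,\qquad
\omega^{(0)}_2=\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}+\frac{d\xi_1d\xi_2}{(\xi_1+\xi_2)^2},\qquad \xi=\frac zw .
\end{equation}
In its last argument, a stable differential has poles only in the set $\cP$ formed by the eight zeros of $dX$, the point $\infty$, and the $2n-2$ points with $z=1/z_i$, $i<n$. The principal parts at these poles are fixed by loop equations stated in terms of symplectic duality. All residues and periods vanish, so the principal parts determine the differential.

We reprove this theorem in full; the precise statement is Theorem~\ref{thm:main}. We also reprove the stronger self-duality of all mixed differentials (Theorem~\ref{thm:duality}). The new ingredient is the formula
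\begin{equation}\label{eq:CD}
(\hU_1+\hU_2)\,K(X_1,X_2)=(\hU_2-\hU_1)\,\Psi(X_1)\Psi(X_2),\qquad
\hU=X^{-1}-\hy X\hy,\quad \hy=\hbar X\partial_X,
\end{equation}
where $K$ is the BKP kernel of $Z$ and $\Psi$ is its wave function. The symbol of $\hU$ is the function $U=w/z$, which has degree two on $\Sigma$. Solving~\eqref{eq:CD} in powers of $\hbar$ requires only division by $U_1+U_2$, and this gives meromorphy and locates the poles. Since $\hU$ is the only operator in~\eqref{eq:CD}, the kernel is invariant under a lift of the deck transformation of $U$, and this gives the self-duality.

\subsection{Digression on earlier work}

The proof in~\cite{ABDKS26}, the only one known to us, writes the kernel in two ways as a fourfold formal Gaussian integral with a singular amplitude and expands it by stationary phase. It then realizes symplectic duality as an integral transform, following~\cite{ABDKS23,ABDKS24}, and shows that this transform preserves extended BKP determinantal identities. None of these steps occurs below.

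We do owe several things to that paper, and we prove those that we use: the curve, its involution $\rho$, and the weight of the duality; the derivation of BKP integrability in Sections~\ref{sec:Q} and~\ref{sec:BKP}; the quantum curve, stated there in expanded form; the exclusion of poles by expanding at $o$; and the final passage from self-duality to the recursion. Apart from~\eqref{eq:Z} and textbook facts on $Q$-functions, we quote only the two classical Pfaffian identities of Section~\ref{sec:BKP}.

Combining a Christoffel--Darboux kernel with a WKB expansion is a known route to topological recursion~\cite{BE,BEM}, where the denominator is a difference of values of the base coordinate. Here it is replaced by an operator in the spirit of Kac and Schwarz~\cite{KS}; see~\cite{JWY} for such operators in the BKP setting. The view of symplectic duality as a substitution of operators in a quantum curve is developed in~\cite{HS}. A reflection formula similar to the self-duality appears in~\cite{HLW}, in connection with the quartic Kontsevich model.

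\subsection{Plan of the paper}

Section~\ref{sec:kernel} deals with formal series and proves~\eqref{eq:CD}. Section~\ref{sec:curve} continues everything to $\Sigma$, lifts $\rho$, and locates the poles. Section~\ref{sec:TR} proves the self-duality and deduces the recursion. Appendix~\ref{app} recalls the definition of symplectic duality; no theorem about it is used.

\section{BKP kernel for spin enumeration of hypermaps}\label{sec:kernel}

In this section a prime means that $a$ is replaced by $a'$. We write $Z(X_1,\dots,X_m)$ for the value of $Z$ at $\mathsf p_k=X_1^k+\dots+X_m^k$.

\subsection{Schur \texorpdfstring{$Q$}{Q}-functions}\label{sec:Q}

Let $G(\tau)=\bigl(\frac{1+\tau}{1-\tau}\bigr)^a=\sum q_k\tau^k$, with $q_k=0$ for $k<0$. The equation $(1-\tau^2)\partial_\tau G=2aG$ says that
\begin{equation}\label{eq:L}
Lq=2aq,\qquad\text{where}\quad (Lf)_k=(k+1)f_{k+1}-(k-1)f_{k-1}.
\end{equation}
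Expanding in nonnegative powers of $\tau_2$, define $Q_{k,l}$ and $\hQ_{k,l}$ for all $k,l\in\Z$ by
\begin{equation}\label{eq:QQ}
\sum Q_{k,l}\tau_1^k\tau_2^l=\frac{\tau_1-\tau_2}{\tau_1+\tau_2}G(\tau_1)G(\tau_2),\qquad
\sum \hQ_{k,l}\tau_1^k\tau_2^l=\frac{1-\tau_1\tau_2}{1+\tau_1\tau_2}G(\tau_1)G(\tau_2).
\end{equation}
Apply $\tau_1\partial_{\tau_1}+\tau_2\partial_{\tau_2}$ to the first series and $\tau_1\partial_{\tau_1}-\tau_2\partial_{\tau_2}$ to the second. Each operator kills the rational prefactor, and the results agree:
\begin{equation}\label{eq:D}
D_{k,l}:=(k+l)Q_{k,l}=(k-l)\hQ_{k,l}=[\tau_1^k\tau_2^l]\;2a\,\frac{\tau_1(1+\tau_2^2)-(1+\tau_1^2)\tau_2}{(1-\tau_1^2)(1-\tau_2^2)}\,G(\tau_1)G(\tau_2).
\end{equation}
In particular, the $D_{k,l}$ are the $2\times2$ minors of a matrix with two rows. Put
\[
\pi_k=q_kq'_k,\qquad b_{k,l}=Q_{k,l}\hQ'_{k,l}=\hQ_{k,l}Q'_{k,l}.
\]
By~\eqref{eq:D}, both expressions for $b_{k,l}$ equal $D_{k,l}D'_{k,l}/(k^2-l^2)$ if $k\ne\pm l$, and both vanish if $k=\pm l\ne0$. Also $b_{0,0}=1$, and $b_{k,l}=0$ if an index is negative.

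Pad each strict partition with a zero, if necessary, to make its length even. Then~\cite[Section III.8]{Mac}
\begin{equation}\label{eq:Mac}
Q_\lambda(1^a)=\Pf(Q_{\lambda_i,\lambda_j}),\qquad
Q_\lambda(\delta)=\frac{2^{|\lambda|}}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}

\subsection{BKP integrability}\label{sec:BKP}

We quote two identities. The first comes from the work of Sundquist~\cite{Sun} and Okada~\cite{Oka}; see~\cite[Equation (14)]{Las}. If $M_{ij}$ and $\widetilde M_{ij}$ are the $2\times2$ minors of two $2\times2m$ matrices, then
\begin{equation}\label{eq:Okada}
\Pf\Bigl(\frac{M_{ij}}{s_i+s_j}\Bigr)\Pf\Bigl(\frac{\widetilde M_{ij}}{s_i+s_j}\Bigr)
=\Pf\Bigl(\frac{M_{ij}\widetilde M_{ij}}{s_i^2-s_j^2}\Bigr)\prod_{i<j}\frac{s_i-s_j}{s_i+s_j}.
\end{equation}
(It is usually stated for columns whose second entry is $1$; rescaling the columns gives the general case.)

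The second is Wick's theorem for neutral fermions~\cite{DJKM}; see also~\cite[Section 3]{WY}. If $Z=\sum_\lambda\Pf(c_{\lambda_i,\lambda_j})\,2^{-\ell(\lambda)}Q_\lambda$ for a skew-symmetric matrix $(c_{k,l})_{k,l\ge0}$, then
\begin{equation}\label{eq:Wick}
\prod_{i<j}\frac{X_i-X_j}{X_i+X_j}\,Z(X_1,\dots,X_{2n})=\Pf\bigl(K(X_i,X_j)\bigr),\qquad
K=\frac{X_1-X_2}{X_1+X_2}+\sum_{k,l\ge0}c_{k,l}X_1^kX_2^l.
\end{equation}

By~\eqref{eq:Mac} and~\eqref{eq:Okada} with $s_i=\lambda_i$, the series~\eqref{eq:Z} has this form, with
\begin{equation}\label{eq:c}
c_{k,l}=\hbar^{k+l}k!\,l!\,b_{k,l}\quad\text{for }(k,l)\ne(0,0),\qquad c_{0,0}=0.
\end{equation}
Its wave function is $\Psi(X)=Z(X)=K(X,0)=\sum_{k\ge0}\hbar^kk!\,\pi_kX^k$.

\subsection{Christoffel--Darboux formula}

Introduce the operators
\[
\hy=\hbar X\partial_X,\qquad \hX=\hy X\hy=X\hy(\hy+\hbar),\qquad \hU=X^{-1}-\hX,\qquad \hV=X^{-1}+\hX .
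\]
For a sequence $f$ vanishing at negative indices, we have
\begin{equation}\label{eq:UL}
\hU\sum_{k\ge0}\hbar^kk!\,f_kX^k=f_0X^{-1}+\hbar\sum_{k\ge0}\hbar^kk!\,(Lf)_kX^k .
\end{equation}

\begin{proposition}\label{prop:CD}
The kernel $K$ satisfies~\eqref{eq:CD}.
\end{proposition}

\begin{proof}
The operator $\hU_1+\hU_2$ sends $\frac{X_1-X_2}{X_1+X_2}$ to $X_2^{-1}-X_1^{-1}$. Hence the terms with a negative exponent sum to $X_2^{-1}\Psi(X_1)-X_1^{-1}\Psi(X_2)$ on both sides of~\eqref{eq:CD}. By~\eqref{eq:c} and~\eqref{eq:UL}, the other terms agree provided that, for $k,l\ge0$,
\begin{equation}\label{eq:key}
\bigl((L_1+L_2)b\bigr)_{k,l}=\pi_k(L\pi)_l-(L\pi)_k\pi_l .
\end{equation}
Here $L_i$ acts on the $i$-th index. The value $b_{0,0}$ is irrelevant, as it enters with coefficient zero.

Put $t_k=\frac12(q_{k-1}-q_{k+1})$. Then~\eqref{eq:L} becomes $q_{k\pm1}=aq_k+(k\mp1)t_k$, which gives $(L\pi)_k=2aa'\pi_k-2(k^2-1)t_kt'_k$. Fix $k,l$ and let $A=t_kq_l$ and $C=q_kt_l$. The right-hand side of~\eqref{eq:key} is then
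\begin{equation}\label{eq:rhs}
2(k^2-1)AA'-2(l^2-1)CC'.
\end{equation}
Denote the points $(k+1,l)$, $(k-1,l)$, $(k,l+1)$, $(k,l-1)$ by $\rE$, $\rW$, $\rN$, $\rS$. Clearing the denominators in~\eqref{eq:QQ} gives
\begin{equation}\label{eq:four}
\begin{aligned}
Q_\rE+Q_\rN&=q_kq_{l+1}-q_{k+1}q_l=(l-1)C-(k-1)A,\\
Q_\rW+Q_\rS&=q_{k-1}q_l-q_kq_{l-1}=(k+1)A-(l+1)C,\\
\hQ_\rE+\hQ_\rS&=q_{k+1}q_l-q_kq_{l-1}=(k-1)A-(l+1)C,\\
\hQ_\rW+\hQ_\rN&=q_kq_{l+1}-q_{k-1}q_l=(l-1)C-(k+1)A.
\end{aligned}
\end{equation}
Multiply these lines by $k+l+1$, $k+l-1$, $k-l+1$, $k-l-1$, respectively. By~\eqref{eq:D}, the left-hand sides become sums of two $D$'s, and subtraction yields
\begin{equation}\label{eq:Ddiff}
D_\rE-D_\rW=2(l^2-1)C-2klA,\qquad D_\rN-D_\rS=2klC-2(k^2-1)A.
\end{equation}
Again by~\eqref{eq:D}, the identities $2kb=(\hQ+Q)D'$ and $2lb=D(\hQ'-Q')$ hold at every point $(k,l)$. Using these and then~\eqref{eq:four}, we get
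\begin{align*}
2\bigl((L_1+L_2)b\bigr)_{k,l}&=(\hQ+Q)_\rE D'_\rE-(\hQ+Q)_\rW D'_\rW+D_\rN(\hQ'-Q')_\rN-D_\rS(\hQ'-Q')_\rS\\
&=-(2C+Q_\rN+\hQ_\rS)D'_\rE+(2C+Q_\rS+\hQ_\rN)D'_\rW\\
&\quad-D_\rN(2A'-Q'_\rE+\hQ'_\rW)+D_\rS(2A'+\hQ'_\rE-Q'_\rW).
\end{align*}
The eight terms containing $Q$ or $\hQ$ cancel in pairs; for instance, $Q_\rN D'_\rE=(k+l+1)Q_\rN Q'_\rE=D_\rN Q'_\rE$. What remains is $-2C(D'_\rE-D'_\rW)-2A'(D_\rN-D_\rS)$. By~\eqref{eq:Ddiff}, this is twice~\eqref{eq:rhs}.
\end{proof}

\subsection{Quantum curve}

\begin{lemma}\label{lem:QC}
The operator $\hP=(\hU^2-\alpha^2-\beta^2)\,\hy-\alpha\beta\,\hV$ annihilates $\Psi$.
\end{lemma}

\begin{proof}
Let $\phi_k=k\pi_k$. Since $(k\pm2)q_{k\pm2}=kq_k\pm2aq_{k\pm1}$, we have
\[
(L\phi)_{k\pm1}=\pm4aa'\pi_{k\pm1}+2k\,(a\,q_{k\pm1}q'_k+a'q_kq'_{k\pm1}).
\]
With~\eqref{eq:L}, this gives $(L^2\phi)_k=4aa'(\phi_{k+1}+\phi_{k-1})+4(a^2+a'^2)\phi_k$. By~\eqref{eq:UL}, the coefficient of $X^k$ in $\hP\Psi$ therefore vanishes for $k\ge0$. The coefficient of $X^{-1}$ is $\hbar^2\pi_1-\alpha\beta=0$.
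\end{proof}

\subsection{Determinantal identities}

Consider the terms of $\Pf(K(X_i,X_j))_{i,j\le2n}$ whose pairing links the $n$ couples $\{2i-1,2i\}$ into a single cycle. Let $\Omega_n$ be $2^{-n}$ times their sum. Thus $\Omega_1=K/2$. For $n\ge2$, each of the $2n$ arguments occurs in exactly one kernel of each term, and no kernel contains both members of a couple. The extended differentials $\bW_n$ of Appendix~\ref{app} are given by the following standard formula.

\begin{lemma}\label{lem:det}
Put $\sX_{2i-1}=X_ie^{u_i\hbar/2}$ and $\sX_{2i}=-X_ie^{-u_i\hbar/2}$. Then
\[
\bW_n=\Omega_n(\sX_1,\dots,\sX_{2n})\prod_{i=1}^ne^{-u_iy_i}dx_i .
\]
\end{lemma}

\begin{proof}
Substitute~\eqref{eq:omega} into the definition~\eqref{eq:Wbullet}. By Taylor's formula, the derivatives of $\log Z$ contribute the factor $Z(\sX_1,\dots,\sX_{2n})$. The last term of~\eqref{eq:omega} contributes $\frac{u_i\hbar}2\coth\frac{u_i\hbar}2$ for each couple, and $\frac{\sX_r-\sX_s}{\sX_r+\sX_s}$ for each $r<s$ in different couples. Hence~\eqref{eq:Wick} gives $\bW^\bullet_n=2^{-n}\Pf(K(\sX_r,\sX_s))\prod e^{-u_iy_i}dx_i$. A pairing splits the couples into cycles. Its sign is the product of the signs of these cycles, because permuting couples is an even permutation. So the connected part of the Pfaffian is $2^n\Omega_n$.
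\end{proof}

\section{Spectral curve and poles of the differentials}\label{sec:curve}

From now on, a \emph{series} is a power series in $\hbar$. It is called meromorphic, or regular, if all its coefficients are meromorphic, or holomorphic. An \emph{operator} is a series of differential operators with meromorphic coefficients. We identify meromorphic functions on $\Sigma^n$ with their expansions in the $X_i$ at $(o,\dots,o)$. If such an expansion is a power series, then the function has no pole along any irreducible divisor through that point.

\subsection{The spectral curve}\label{sec:spec}

Put $T=X^{-1}$, $X^\dagger=e^{x^\dagger}=Xy^2$, and $U=T-X^\dagger=w/z$. The curve has two commuting involutions, $\iota(z,w)=(z,-w)$ and $\rho(z,w)=(1/z,w/z^2)$. The first changes the signs of $X$, $y$, and $U$. The second is the deck transformation of the degree two function $U$, and
\[
\rho^*T=-X^\dagger,\qquad \rho^*y=-y,\qquad\rho^*dx=-dx^\dagger .
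\]
Directly from~\eqref{eq:curve}, we get $U^2=\alpha^2+\beta^2+\alpha\beta(z+z^{-1})$ and
\begin{equation}\label{eq:dx}
\frac{dU}U=-\frac{\alpha\beta(1-z^2)}{2w^2}dz,\qquad
dx=\frac{\alpha\beta\,R(z)}{2(1-z^2)w^2}dz,\qquad R(z)=(1-z^2)^2-\frac{4zw^2}{\alpha\beta}.
\end{equation}
Since $w\ne0$ at $z=\pm1$, neither $w$ nor $1-z^2$ vanishes at a root of the quartic $R$. Moreover,
\[
\partial_zR=-12w^2/\alpha\beta,\qquad R(z)-z^6R(1/z)=(1-z^2)^3 .
\]
So the roots of $R$ are simple, and the inverse of a root is never a root. The eight points above the roots are the zeros of $dX$. As $\rho(\infty)=o$, we conclude that for generic $p_1,\dots,p_{n-1}\in\Sigma$,
\begin{equation}\label{eq:disjoint}
\rho(\cP)\cap\cP=\emptyset .
\end{equation}

Let $\Sigma^\circ$ be the complement of $o$, $\infty$, and the zeros of $dX$. On $\Sigma^\circ$, the function $U$ is holomorphic and $X$ is unramified. The zeros of $X$ there are the four points with $z=\pm1$; they are the fixed points of $\rho$. The poles of $X$ there are the two points with $w=0$; they are the zeros of $U$ and are fixed by $\iota$.

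\subsection{Wave function}

Let $Y=\hbar\,\partial_x\log\Psi$. By~\eqref{eq:Z}, this is a power series in $X$ and $\hbar$, and $Y|_{\hbar=0}\,dx=\omega^{(0)}_1$. From now on we conjugate all operators by $\Psi$ in each variable, without changing their names. Thus $\hy=Y+\hbar\partial_x$, and Lemma~\ref{lem:QC} reads $\hP1=0$.

\begin{lemma}\label{lem:WKB}
We have $Y=y+\zeta$, where $\zeta=O(\hbar)$ is a meromorphic series. Both $\zeta$ and the operator $\hU$ are regular on $\Sigma^\circ$. At the points with $z=\pm1$, the value of $\zeta$ is $\hbar$.
\end{lemma}

\begin{proof}
At $\hbar=0$, the equation $X^2\hP1=0$ is
\[
(1-X^2Y^2)^2Y-(\alpha^2+\beta^2)X^2Y-\alpha\beta X(1+X^2Y^2)=0,
\]
and its only power series solution is $y$. The $Y$-derivative of the left-hand side at $Y=y$ is $\alpha\beta XR/w$. Hence the coefficient of $\hbar^m$ in $X\hP1=0$ expresses $(\alpha\beta R/w)\,\zeta_m$ as a differential polynomial in $\zeta_1,\dots,\zeta_{m-1}$, where $\zeta=\sum\hbar^m\zeta_m$. This proves meromorphy.

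Take a point of $\Sigma^\circ$ with $w\ne0$, and put $\hze=\zeta+\hbar\partial_x$. Then
\begin{equation}\label{eq:local}
\hU=U-z\hze-\hze z-\hze X\hze,\qquad
X\hP=(\hU_*^2-\alpha^2-\beta^2)(z+X\hze)-\alpha\beta(2-X\hU),
\end{equation}
where $\hU_*=X\hU X^{-1}$ is obtained from $\hU$ by replacing $\hze$ with $\hze-\hbar$. The functions $X,z,U$ and the vector field $\partial_x=X\partial_X$ are holomorphic at our point, and $R/w$ is invertible. By induction on $m$, the series $\zeta$ is regular there, and then so is $\hU$.

If $z=\pm1$, then $X$ and $\partial_x$ vanish at the point, and $U^2=\alpha^2+\beta^2+2\alpha\beta z\ne0$ there. Evaluating $X\hP1=0$ by means of~\eqref{eq:local} gives $(U-2z(\zeta-\hbar))^2=U^2$. Thus $\zeta=\hbar$.

At a point of $\Sigma^\circ$ with $w=0$, the function $T$ is a local coordinate. Put $\zeta=T\nu$ and $\hz=z+\nu-\hbar\partial_T$. Then $\hy=T\hz$ and
\[
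\hU=T(1-\hz^2),\qquad X\hP=(1-\hz^2)\,\hU T\hz-(\alpha^2+\beta^2)\hz-\alpha\beta(1+\hz^2).
\]
The factor in front of $\nu_m$ is $\alpha\beta TR/w=\alpha\beta R/(z(1-z^2))$, which is invertible. The same induction shows that $\nu$, $\zeta$, and $\hU$ are regular.
\end{proof}

\subsection{Kernel and meromorphy}

Put $\tK=K/(\Psi(X_1)\Psi(X_2))$. The terms of order $\hbar^{-1}$ in $\log Z$ cancel in this ratio, so $(X_1+X_2)\tK$ is a power series in $X_1,X_2,\hbar$. Proposition~\ref{prop:CD} now reads
\begin{equation}\label{eq:CDred}
(\hU_1+\hU_2)\tK=(\hU_2-\hU_1)1 .
\end{equation}
At $\hbar=0$, the operator on the left is multiplication by $U_1+U_2$. So~\eqref{eq:CDred} determines $\tK$ order by order, and
\[
\tK=\frac{U_2-U_1}{U_2+U_1}+O(\hbar)
\]
is a meromorphic series. By Lemma~\ref{lem:WKB}, it is regular on $\Sigma^\circ\times\Sigma^\circ$ away from the curve $U_1+U_2=0$. This curve has two components,
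\[
\Delta=\{p_2=\iota p_1\}\qquad\text{and}\qquad\Delta^\rho=\{p_2=\rho\iota p_1\},
\]
and the expansion at $(o,o)$ shows that the pole on $\Delta$ is simple.

We identify $\Delta$ with $\Sigma$ by the first projection. Near $\Delta$ we use the coordinates $x,\epsilon$ given by $X_1=Xe^{\epsilon/2}$ and $X_2=-Xe^{-\epsilon/2}$. Then $K=\coth(\epsilon/2)\exp\bigl(\epsilon\,\omega_1/dx+O(\epsilon^2)\bigr)$. Put $N=\Psi(X)\Psi(-X)$ and $\bar\omega_1=\omega_1-\hbar^{-1}y\,dx$. Comparing the first two orders in $\epsilon$ gives
\begin{equation}\label{eq:N}
\epsilon\tK\big|_{\epsilon=0}=\frac2N,\qquad
\bar\omega_1=\Bigl(\partial_\epsilon\log(\epsilon\tK)\big|_{\epsilon=0}+\frac{\zeta-\iota^*\zeta}{2\hbar}\Bigr)dx .
\end{equation}
In particular, $N$ is a meromorphic series. Its leading term $N_0$ satisfies $N_0\,dx=-dU/U$, that is, $N_0=(1-z^2)^2/R$.

For $n\ge2$, let $\widetilde\Omega_n$ be $\Omega_n$ with every $K$ replaced by $\tK$. Setting all $u_i=0$ in Lemma~\ref{lem:det} gives
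\begin{equation}\label{eq:omegan}
\omega_n=\widetilde\Omega_n(p_1,\iota p_1,\dots,p_n,\iota p_n)\prod_{i=1}^nN(p_i)\,dx_i .
\end{equation}

\begin{proposition}\label{prop:mero}
Every $\omega^{(g)}_n$ is meromorphic on $\Sigma^n$ and $\iota$-odd in each argument, and~\eqref{eq:unstable} holds.
\end{proposition}

\begin{proof}
Meromorphy follows from~\eqref{eq:N} and~\eqref{eq:omegan}. Oddness holds near $(o,\dots,o)$ by~\eqref{eq:omega}, hence everywhere. Lemma~\ref{lem:WKB} gives $\omega^{(0)}_1$. By~\eqref{eq:omega}, we have $\omega^{(0)}_2=d_1d_2\log\tK|_{\hbar=0}$, and $\tK|_{\hbar=0}=\frac{\xi_1-\xi_2}{\xi_1+\xi_2}$ because $\xi=1/U$.
\end{proof}

\subsection{A lift of the involution \texorpdfstring{$\rho$}{rho}}

\begin{lemma}\label{lem:R}
There is a map $\cR$, the composition of $\rho^*$ with an operator $1+O(\hbar)$, such that
\[
\cR1=1,\qquad\cR\hU=\hU\cR,\qquad \cR\hy=-\hy\cR,\qquad\cR T=-\hX\cR .
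\]
It fixes the kernel in each argument: $\cR_1\tK=\cR_2\tK=\tK$.
\end{lemma}

\begin{proof}
Since $[\partial_U^{j+1},U]=(j+1)\partial_U^j$, every differential operator is the commutator of another one with $U$. So we can solve $\hU\cG=\cG U$ order by order for an operator $\cG=1+O(\hbar)$ with $\cG1=1$. Put $\cR=\cG\rho^*\cG^{-1}$. This map fixes $1$ and commutes with $\hU$. Hence $\cR_i\tK$ solves~\eqref{eq:CDred} and equals $\tK$.

It remains to show that $\cR$ anticommutes with $\hV$ and $\hy$, since $2T=\hU+\hV$ and $2\hX=\hV-\hU$. The relations $[\hy,T]=-\hbar T$, $T\hX=\hy(\hy+\hbar)$, and $\hX T=\hy(\hy-\hbar)$ show that the operators $\hE_\pm=\hV\pm2\hy$ satisfy
\[
[\hU,\hE_\pm]=\pm2\hbar\hE_\pm,\qquad\hE_-\hE_+=\hU(\hU+2\hbar).
\]
An operator commuting with $U$ is multiplication by a series. So the first relation gives $\cG^{-1}\hE_\pm\cG=E_\pm e^{\mp2\hbar\partial_U}$ for some meromorphic series $E_\pm$. The second relation and the equation $\hP1=0$ become
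\[
E_-\cdot e^{2\hbar\partial_U}(E_+)=U(U+2\hbar),\qquad
\bigl(U^2-(\alpha+\beta)^2\bigr)E_+=\bigl(U^2-(\alpha-\beta)^2\bigr)E_- .
\]
Thus $E_+\cdot e^{2\hbar\partial_U}(E_+)$ is a function of $U$ and $\hbar$ alone. The leading term $T+X^\dagger+2y$ of $E_+$ is $\rho$-odd. Therefore the ratio $h=-\rho^*E_+/E_+$ satisfies $h=1+O(\hbar)$ and $h\cdot e^{2\hbar\partial_U}(h)=1$, which forces $h=1$. So $E_+$ and $E_-$ are $\rho$-odd. As $\rho^*$ commutes with $\partial_U$, the map $\cR$ anticommutes with $\hE_\pm$.
\end{proof}

\subsection{Possible poles}

\begin{proposition}\label{prop:poles}
Let $2g-2+n>0$, and let $p_1,\dots,p_{n-1}$ be generic. Then all poles of $\omega^{(g)}_n$ in $p_n$ lie in $\cP$.
\end{proposition}

\begin{proof}
By the expansion at $(o,\dots,o)$, there is no pole at $p_n=o$, $p_n=p_i$, or $p_n=\iota p_i$. An $\iota$-odd form has no residue at a fixed point of $\iota$, so a pole at $w=0$ is excluded once we know that it is at most simple.

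We have $d\log N=\hbar^{-1}(\zeta+\iota^*\zeta)\,dx$. So the meromorphic series $\log(N/N_0)$ has a differential with at most simple poles on $\Sigma^\circ$, and is therefore regular there. Hence $N$ is regular on $\Sigma^\circ$, and the only poles of $N\,dx=-(N/N_0)\,dU/U$ on $\Sigma^\circ$ are simple poles at $w=0$. For $n\ge2$, the claim now follows from~\eqref{eq:omegan}, since $U(p_n)=\pm U(p_i)$ means $z_n=z_i^{\pm1}$.

Let $n=1$ and $q\in\Sigma^\circ$. We use~\eqref{eq:N}. Suppose first that $z(q)\ne\pm1$. Then $T$ is a local coordinate at $q$, and $h=(T_1+T_2)\tK$ is regular near $(q,\iota q)$. Since $T_1+T_2=-2T\sinh(\epsilon/2)$, at $\epsilon=0$ we have $h=-2T/N$ and
\[
\partial_\epsilon\log(\epsilon\tK)=\frac{\partial_\epsilon h}{h}=\frac N4\,(\partial_{T_1}+\partial_{T_2})h .
\]
Thus $\bar\omega_1/dx$ is regular at $q$, which suffices.

Suppose now that $z(q)=\pm1$, so that $\Delta$ and $\Delta^\rho$ cross at $(q,\iota q)$. The operator $X_1\partial_{X_1}+X_2\partial_{X_2}$ kills the singular term of $K$. Hence $(\hy_1+\hy_2)\tK$ has no pole on $\Delta$, and neither has $\Theta=(\hy_1^2-\hy_2^2)\tK$. Since $\cR_1\Theta=\Theta$, it has no pole on $\Delta^\rho$ either. The operator $X\hy=z+X\hze$ is regular at $q$ and $\iota q$, so $X_1^2X_2^2\Theta$ is regular at $(q,\iota q)$.

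Pass to the coordinates $X,\epsilon$. As $U_1+U_2$ is $X^2\epsilon$ times a unit, each coefficient of $\epsilon\tK$ is a Laurent series in $X$ whose coefficients are holomorphic in $\epsilon$. We have
\[
X_1^2X_2^2(\hy_1^2-\hy_2^2)=X^2\bigl(-2\sinh\epsilon+O(X)\bigr),
\]
where $O(X)$ stands for an operator that raises the order in $X$. Applied to $\tK$, this gives a constant plus $O(X)$. By induction on the order in $\hbar$,
\[
\epsilon\tK=\frac{c(\hbar)}{X^2}\,\frac{\epsilon}{\sinh\epsilon}+O(X^{-1}),
\]
and $c(0)\ne0$ by the formula for $\tK|_{\hbar=0}$. The function $\epsilon/\sinh\epsilon$ is even, so the first summand of $\bar\omega_1/dx$ in~\eqref{eq:N} vanishes at $q$. The second vanishes by Lemma~\ref{lem:WKB}. Since the pole of $dx$ at $q$ is simple, $\bar\omega_1$ is regular there.
\end{proof}

\section{Self-duality and topological recursion}\label{sec:TR}

We use the notation $r_v$, $\langle\cdot,\cdot\rangle$, and $\Pi$ of Appendix~\ref{app}.

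\subsection{Two pairings}

Let $f$ be a meromorphic series on $\Sigma^2$ with no pole on $\Delta$; it may depend on further points as parameters. Regard $F=f\,\Psi(X_1)\Psi(X_2)$ as a function of $x$ and $u=\epsilon/\hbar$. By Lemma~\ref{lem:WKB} and~\eqref{eq:N}, the product $e^{-uy}F$ is a series whose coefficients are meromorphic on $\Sigma$ and polynomial in $u$, and it equals $Nf|_\Delta+O(\hbar)$. Define
\[
J(f)=F|_{u=0}\,dx=Nf|_\Delta\,dx,\qquad J^\dagger(f)=\Pi\bigl(y^{-2v}\langle r_v,e^{-uy}F\rangle\,dx\bigr).
\]
The difference $J^\dagger(f)-J(f)$ is $O(\hbar)$. It is also exact, because $r_0=1$.

\begin{lemma}\label{lem:Jdag}
We have
\[
J^\dagger(\hX_1f)=X^\dagger J^\dagger(f),\qquad J^\dagger(\hX_2f)=-X^\dagger J^\dagger(f),\qquad
J^\dagger\bigl((\hy_1+\hy_2)f\bigr)=\hbar\,d\frac{J^\dagger(f)}{dx^\dagger}.
\]
\end{lemma}

\begin{proof}
Consider expressions $(X^\dagger)^v\varphi$, where $\varphi$ is a series of meromorphic $1$-forms with coefficients polynomial in $v$. Write $\equiv$ for equality modulo $d((X^\dagger)^vh)$, where $h$ is a series of functions of the same kind. Integration by parts gives $(X^\dagger)^v\varphi\equiv(X^\dagger)^v\Pi\varphi$. No other form independent of $v$ has this property, since $dh+vh\,dx^\dagger$ depends on $v$ unless $h=0$. Thus $J^\dagger(f)$ is characterized by
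\[
(X^\dagger)^vJ^\dagger(f)\equiv I_v(f):=X^v\,r_v(\partial_u)F\big|_{u=0}\,dx .
\]
Here $r(\partial_u)F|_{u=0}$ stands for $\langle r,e^{-uy}F\rangle$, which it equals when $r$ is a polynomial. Each order in $\hbar$ involves finitely many derivatives of $r$ at $y$. So for every $r$, the symbol $r(\partial_u)$ commutes with $\partial_x$, and $r(\partial_u)e^{cu\hbar}=e^{cu\hbar}r(\partial_u+c\hbar)$.

On $F$, the operators act by $X_{1,2}=\pm Xe^{\pm u\hbar/2}$ and $\hy_{1,2}=\pm\partial_u+\frac\hbar2\partial_x$. Hence
\[
I_v(\hX_{1,2}f)=\pm X^{v+1}\,r_v\bigl(\partial_u\pm\tfrac\hbar2\bigr)\bigl(\pm\partial_u+\tfrac\hbar2\partial_x\bigr)\bigl(\pm\partial_u+\tfrac\hbar2\partial_x+\hbar\bigr)F\big|_{u=0}\,dx .
\]
Integration by parts replaces $\partial_x$ with $-(v+1)$. By~\eqref{eq:rrec}, the result is $\pm I_{v+1}(f)\equiv\pm(X^\dagger)^{v+1}J^\dagger(f)$. This proves the first two identities. The third follows from
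\[
I_v\bigl((\hy_1+\hy_2)f\bigr)\equiv-v\hbar\,I_v(f)\equiv-v\hbar\,(X^\dagger)^vJ^\dagger(f)\equiv\hbar\,(X^\dagger)^v\,d\frac{J^\dagger(f)}{dx^\dagger}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:JJ}
We have $J^\dagger(\cR_1\cR_2f)=\rho^*J(f)$.
\end{proposition}

\begin{proof}
Put $\widetilde J(f)=\rho^*J^\dagger(\cR_1\cR_2f)$. By Lemmas~\ref{lem:R} and~\ref{lem:Jdag},
\[
\widetilde J(T_1f)=T\widetilde J(f),\qquad\widetilde J(T_2f)=-T\widetilde J(f),\qquad
\widetilde J\bigl((\hy_1+\hy_2)f\bigr)=\hbar\,d\frac{\widetilde J(f)}{dx}.
\]
The pairing $J$ satisfies the same three identities. At each order in $\hbar$, the map $\widetilde J$ is a differential operator followed by restriction to $\Delta$. The first two identities force this operator to have order zero. So $\widetilde J=hJ$ for a meromorphic series $h$, and the third identity gives $dh=0$.

To find the constant $h$, take $f=1$. Since $J^\dagger(1)-J(1)$ is exact, so is $\rho^*(N\,dx)-hN\,dx$. Applying $\rho^*$ and combining the two relations, we see that $(1-h^2)N\,dx$ is exact. The form $N\,dx$ has residue $1$ at $o$, so $h=\pm1$. At $\hbar=0$, both $J(1)$ and $J^\dagger(1)$ equal the $\rho$-invariant form $-dU/U$. Hence $h=1$.
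\end{proof}

\subsection{Self-duality}

\begin{theorem}\label{thm:duality}
For $(g,n)\ne(0,1)$ and $0\le k<n$, the mixed differentials of symplectic duality are
\[
\omega^{(g)}_{k,n-k}=\rho_{k+1}^*\cdots\rho_n^*\,\omega^{(g)}_n .
\]
\end{theorem}

\begin{proof}
Let $n\ge2$. By Lemma~\ref{lem:det} and~\eqref{eq:mixed}, the form $\omega_{k,n-k}$ is obtained from $\widetilde\Omega_n$ by applying $J$ to the first $k$ couples of arguments and $J^\dagger$ to the others. By Lemma~\ref{lem:R}, the series $\widetilde\Omega_n$ is fixed by $\cR$ in each of its $2n$ arguments. So Proposition~\ref{prop:JJ} lets us replace each $J^\dagger$ with $\rho^*J$, and~\eqref{eq:omegan} gives the claim.

For $n=1$, we first remove the pole on $\Delta$ by passing to $f=\frac12(\hy_1+\hy_2)\tK$. Write $\bW_1=(\frac1{u\hbar}+W)\,dx$, so that $W|_{u=0}\,dx=\bar\omega_1$. Lemma~\ref{lem:det} gives
\[
F=\tfrac\hbar2\,\partial_xK=e^{uy}\partial_xy+\hbar\,\partial_x(e^{uy}W).
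\]
With $\cW_1$ as in~\eqref{eq:cW}, we obtain
\[
I_v(f)\equiv X^v\bigl(r_v(y)\,dy-v\hbar\langle r_v,W\rangle\,dx\bigr)=(X^\dagger)^v(dy-v\hbar\,\cW_1).
\]
Therefore
\[
J(f)=dy+\hbar\,d\frac{\bar\omega_1}{dx},\qquad J^\dagger(f)=dy+\hbar\,d\frac{\omega^\dagger_1}{dx^\dagger}.
\]
Since $\cR_1\cR_2f=-f$, Proposition~\ref{prop:JJ} gives $J^\dagger(f)=-\rho^*J(f)$. Hence $\omega_1^\dagger-\rho^*\bar\omega_1=c(\hbar)\,dx^\dagger$. The form $\omega_1^\dagger-\bar\omega_1$ is exact by~\eqref{eq:tilde}, and the $\iota$-odd forms $\bar\omega_1$ and $\rho^*\bar\omega_1$ have no residue at $o$. The residue of $dx^\dagger$ at $o$ is $3$, so $c=0$.
\end{proof}

\subsection{The recursion}

For $2g-2+n>0$, put $\widetilde\omega^{(g)}_n=\omega^{(g)}_n-\omega^{(g)}_{n-1,1}$. Formula~\eqref{eq:tilde} shows that this form is exact in $p_n$, and expresses it through the $\omega^{(g')}_{n'}$ with $2g'-2+n'<2g-2+n$.

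\begin{theorem}\label{thm:main}
Let $\alpha\beta(\alpha^2-\beta^2)\ne0$. The differentials $\omega^{(g)}_n$ are meromorphic on $\Sigma^n$ and $\iota$-odd in each argument, and the unstable ones are given by~\eqref{eq:unstable}. For $2g-2+n>0$ and generic $p_1,\dots,p_{n-1}$, the following holds in the argument $p_n$.
\begin{enumerate}
\item All poles of $\omega^{(g)}_n$ lie in $\cP$.
\item The symplectic loop equations hold: $\omega^{(g)}_{n-1,1}$ is holomorphic at every point of $\cP$.
\item The form $\omega^{(g)}_n$ is the differential of a meromorphic function, so its residues and periods vanish.
\item Let $B$ be any Bergman kernel, that is, a symmetric bidifferential whose only pole is a double pole on the diagonal with biresidue $1$. Then
\begin{align*}
\omega^{(g)}_n(p_1,\dots,p_n)&=\sum_{q\in\cP}\res_{p=q}\omega^{(g)}_n(p_1,\dots,p_{n-1},p)\int_q^pB(\cdot,p_n)\\
&=\sum_{q\in\cP}\res_{p=q}\widetilde\omega^{(g)}_n(p_1,\dots,p_{n-1},p)\int_q^pB(\cdot,p_n).
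\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions and (1) are Propositions~\ref{prop:mero} and~\ref{prop:poles}. Write $\omega$ and $\widetilde\omega$ for $\omega^{(g)}_n$ and $\widetilde\omega^{(g)}_n$, regarded as forms in the last argument. By Theorem~\ref{thm:duality}, we have $\omega^{(g)}_{n-1,1}=\rho^*\omega$. So (2) follows from (1) and~\eqref{eq:disjoint}.

Thus $\omega$ has the same principal parts on $\cP$ as the exact form $\widetilde\omega$, and in particular has no residues. Then $\omega+\rho^*\omega$ is pulled back from a form without residues on the $U$-line, so it is exact. Adding $\widetilde\omega=\omega-\rho^*\omega$ proves (3).

Finally, write $\omega=dh$. By integration by parts and the residue theorem,
\[
\sum_{q\in\cP}\res_{p=q}dh(p)\int_q^pB(\cdot,p_n)=-\sum_{q\in\cP}\res_{p=q}h(p)B(p,p_n)=\res_{p=p_n}h(p)B(p,p_n)=dh(p_n).
\]
This is the first equality in (4), and the second follows from (2).
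\end{proof}

\begin{remark}
For $n=1$, our formula~\eqref{eq:tilde} contains the term $-\frac{B_{2g}}{g}y^{-2g}dy$. It is absent from the formula for $\widetilde\omega^{(g)}_n$ printed in~\cite[Section 4.2]{ABDKS26}, although the definition of the dual differentials given there produces it. The loop equations are unaffected. The term has a pole at $\infty$, so it must be kept in the last line of~(4).
\end{remark}

\appendix

\section{Symplectic duality}\label{app}

We recall the definitions from~\cite{BDKS,ABDKS24}, with the conventions and the weight of~\cite{ABDKS26}.

\subsection{Extended differentials}

Let $y\,dx=\omega^{(0)}_1$, and let $\int_i$ denote integration in one argument from $x_i-u_i\hbar/2$ to $x_i+u_i\hbar/2$. Put
\begin{equation}\label{eq:Wbullet}
\bW^\bullet_n=\prod_{i=1}^n\frac{e^{-u_iy_i}dx_i}{u_i\hbar}\;\exp\biggl(\sum_{m\ge1}\frac1{m!}\Bigl(\int_1+\dots+\int_n\Bigr)^m\omega_m\biggr).
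\end{equation}
In the terms $\int_i\int_i\omega_2$, one first subtracts $dx\,d\tilde x/(x-\tilde x)^2$ from $\omega_2$. The extended differentials $\bW_n$ are the connected parts: $\bW^\bullet_n$ is the sum, over set partitions of $\{1,\dots,n\}$, of the products of the $\bW$'s of the blocks. Expanding the exponential gives the sum over connected graphs used in the cited papers.

Every $\int_i$ carries a factor $u_i\hbar$. Hence $\bW_n|_{u=0}=\omega_n$ for $n\ge2$, and $\bW_1=\frac{dx}{u\hbar}+\bar\omega_1+O(u)$. For the same reason, in the stable range $[\hbar^{2g-2+n}]\bW_n-\omega^{(g)}_n$ is polynomial in the $u_i$ and involves only the $\omega^{(g')}_{n'}$ with $2g'-2+n'<2g-2+n$.

\subsection{Mixed differentials}

Let $\cS(t)=(e^{t/2}-e^{-t/2})/t$, and let $B_{2m}$ be the Bernoulli numbers. The weight of the duality is
\[
\widetilde\psi(\theta)=\frac1{\cS(\hbar\partial_\theta)}\log\Bigl(\theta^2-\frac{\hbar^2}4\Bigr)=\log\theta^2-\sum_{m\ge1}\frac{B_{2m}}m\frac{\hbar^{2m}}{\theta^{2m}},
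\]
and $x^\dagger=x+\log y^2$. Put $r_v(\theta)=\exp\bigl(v\,\cS(v\hbar\partial_\theta)\widetilde\psi(\theta)\bigr)$, so that $\theta^{-2v}r_v\in1+v\hbar^2\,\C[v,\theta^{-1}][[\hbar]]$. The identity $(v+1)\cS((v+1)t)=e^{\pm t/2}\,v\,\cS(vt)+e^{\mp vt/2}\cS(t)$ gives
\begin{equation}\label{eq:rrec}
r_{v+1}(\theta)=r_v\bigl(\theta\pm\tfrac\hbar2\bigr)\Bigl(\bigl(\theta\mp\tfrac{v\hbar}2\bigr)^2-\tfrac{\hbar^2}4\Bigr).
\end{equation}
Define
\[
\langle r,W\rangle=\sum_{m\ge0}(\partial_\theta^mr)(y)\,[u^m]W,\qquad\Pi=\sum_{j\ge0}\Bigl(-d\frac1{dx^\dagger}\Bigr)^j[v^j].
\]
For $n\ge2$, the mixed differentials are
\begin{equation}\label{eq:mixed}
\omega_{k,n-k}=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_{k,n-k}=\mathsf S_{k+1}\cdots\mathsf S_n\,\bW_n\big|_{u_1=\dots=u_k=0},
\end{equation}
where $\mathsf S_i$ is the map $W\mapsto\Pi(y^{-2v}\langle r_v,W\rangle)$ acting on the pair $(p_i,u_i)$. The case $k=0$ is the full symplectic dual. For all $n\ge1$, put, in the last pair of arguments,
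\begin{equation}\label{eq:cW}
\cW_n=y^{-2v}\bigl\langle r_v,\bW_n|_{u_1=\dots=u_{n-1}=0}\bigr\rangle-\delta_{n,1}\frac{y^{-2v}r_v(y)-1}{v\hbar}\,dy .
\end{equation}
Then $\omega_{n-1,1}=\Pi\cW_n$. For $n=1$ this is the definition, and we denote the result by $\omega_1^\dagger$.

Write $\cW^{(g)}_n=[\hbar^{2g-2+n}]\cW_n$. In the stable range, $[v^0]\cW^{(g)}_n=\omega^{(g)}_n+\delta_{n,1}\frac{B_{2g}}gy^{-2g}dy$, and therefore
\begin{equation}\label{eq:tilde}
\omega^{(g)}_n-\omega^{(g)}_{n-1,1}=-\sum_{j\ge1}\Bigl(-d\frac1{dx^\dagger}\Bigr)^j[v^j]\cW^{(g)}_n-\delta_{n,1}\frac{B_{2g}}g\,\frac{dy}{y^{2g}} .
\end{equation}
The right-hand side is exact and involves only differentials with smaller $2g-2+n$.

\end{document}
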